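\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}

\newcommand{\bG}{\mathbf{G}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\Nn}{\operatorname{N}}
\newcommand{\Cen}{\operatorname{C}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\title[Regular unipotent elements and the inductive McKay condition]
{On regular unipotent elements and the inductive McKay condition in the
defining characteristic}
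\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Brunat and Himstedt on the
inductive McKay condition, in the defining characteristic, for simple
groups of Lie type with Schur multiplier of order $2$. The stabilizers
and the extendibility of the characters involved are read off from their
values on one regular unipotent element, and the cohomology condition
then follows from Hilbert's Theorem 90. Deligne--Lusztig theory is needed
only for a group with connected center.
\end{abstract}

\maketitle

\section{Introduction}

For a finite group $G$ and a prime $p$, let $\Irr_{p'}(G)$ be the set of
irreducible characters of $G$ of degree prime to $p$. McKay's conjecture
says that this set has the same size for $G$ as for the normalizer of a
Sylow $p$-subgroup. Isaacs, Malle and Navarro \cite{IMN} showed that it
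suffices to check a stronger condition for the non-abelian simple groups,
and called a simple group satisfying it ``good'' for $p$. Their program
was completed by Cabanes and Sp\"ath \cite{CS}.

For groups of Lie type in characteristic $p$, Brunat \cite{Br} settled the
case of trivial Schur multiplier and cyclic outer automorphism group. The
next case is the following result of Brunat and Himstedt
\cite[Theorem 1.1]{BH}, of which we give a simpler proof.

\begin{theorem}\label{main}
Let $\bG$ be a simple, simply connected algebraic group in characteristic
$p$, and let $F$ be the Frobenius map of an $\F_q$-structure on $\bG$.
Assume that
\begin{itemize}
\item $X=\bG^F/\operatorname{Z}(\bG^F)$ is simple, with universal cover
$\bG^F$,
\item $F$ acts trivially on the Weyl group $W$ of a maximally split torus,
\item $p$ is a good prime for $\bG$, and
\item $|\operatorname{Z}(\bG)|=2$.
\end{itemize}
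Then $X$ is ``good'' for $p$.
\end{theorem}

The proof in \cite{BH} counts fixed points of automorphisms. It relies on
the theory of Gelfand--Graev characters for groups with disconnected center
and on the relative McKay equalities of \cite{BrCount}. The simplest
earlier proof known to us is that of Sp\"ath \cite{Sp}, which covers all
groups of Lie type and has three parts. The first is a bijection for a
group $\wt G\supseteq\bG^F$ with connected center, due to Maslowski
\cite{Mas}; see also \cite[Section 4]{Ru}. The second determines
stabilizers and extensions, using a theorem of Asai, Alvis--Curtis duality
and, for graph automorphisms, the character theory of disconnected groups.
The third is a criterion \cite[Theorem 2.12]{Sp} proved by comparing factor
sets of projective representations. We also start from $\wt G$, but we
shorten the first part and replace the other two by elementary arguments.

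First, our bijection for $\wt G$ is a coordinate-free version of
Maslowski's. The idea of labelling characters by the Steinberg map is his.
We express the labels by one formula inside $\wt G$, from which their
properties are immediate. No dual group is constructed and no choices are
made type by type.

Second, there is a regular unipotent element $u$ fixed by all field and
graph automorphisms, on which the $p'$-characters of $\wt G$ take the
values $\pm1$. If such an automorphism exchanged the two constituents of a
restriction to $\bG^F$, both would take the value $\pm1/2$ on $u$. This
determines the stabilizers, and the eigenspaces of $u$ give the extensions.
The same arguments apply word for word to the Borel subgroup.

Finally, we choose $\wt G$ so that Hilbert's Theorem 90 applies to
$\wt G/\bG^F$. The two cohomology classes to be compared are then both
trivial. This choice is modelled on the familiar $z$-extensions of
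reductive groups (see \cite{Ko}). Extensions invariant under field
automorphisms already occur in \cite[Lemma 6.1]{BH}, where they are
obtained from the dual group.

No result of \cite{BH}, \cite{Mas} or \cite{Sp} is used in the proof. Note
that the hypotheses of Theorem~\ref{main} allow
$\bG=\operatorname{SL}_{2p^a}$, which has a graph automorphism when $a>0$.
Such automorphisms are not considered in \cite[Section 6]{BH}, but they are
included here. Together with Malle's result \cite{Mal} on exceptional Schur
multipliers, needed for $\operatorname{P\Omega}_7(3)$, the theorem gives
\cite[Corollary 1.2]{BH}:

\begin{corollary}
For $p$ odd and $r\geq2$, the groups $\operatorname{P\Omega}_{2r+1}(p^n)$
and $\operatorname{PSp}_{2r}(p^n)$ are ``good'' for $p$. So is $E_7(p^n)$
for $p>3$.
\end{corollary}

Section~\ref{nota} fixes the notation and states the results we quote.
Sections~\ref{global} and~\ref{local} label the $p'$-characters of $\wt G$
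and of its Borel subgroup. In Section~\ref{bij} we descend to $\bG^F$, and
in Section~\ref{ind} we prove Theorem~\ref{main}.

\section{Notation and Setup}\label{nota}

The hypotheses of Theorem~\ref{main} hold throughout. Put
$k=\overline{\F}_p$ and $q=p^n$.

\subsection{The groups}\label{groups}
Since $|\operatorname{Z}(\bG)|=2$, the prime $p$ is odd, and $\bG$ has type
$B_r$, $C_r$, $E_7$, or $A_r$ with $r+1=2p^a$. Since $F$ is trivial on $W$,
the group $\bG$ is split. Let $\alpha_1,\dots,\alpha_r$ be the simple
roots and $\Gamma$ the group of automorphisms of the root system permuting
them. Then $|\Gamma|=2$ in type $A_r$ with $r>1$, and $\Gamma=1$ otherwise.

Let $Q^\vee\subseteq P^\vee$ be the coroot and coweight lattices. Their
quotient is cyclic, so there is a surjective map of $\Gamma$-modules
$\pi:\Z\Gamma\to P^\vee/Q^\vee$. The lattice
\[
Y=\{(x,v)\in P^\vee\oplus\Z\Gamma\mid x+Q^\vee=\pi(v)\},
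\]
with coroots $(\alpha^\vee,0)$ and roots
$(x,v)\mapsto\langle\alpha,x\rangle$, defines a based root datum on which
$\Gamma$ acts. Let $\wt\bG$ be the corresponding pinned split reductive
group over $\F_p$. It has a maximal torus $\wt\bT$ with cocharacter group
$Y$, a Frobenius map $F_0$, and an action of $\Gamma$ which preserves the
pinning and commutes with $F_0$.

As $Y/Q^\vee\simeq\Z\Gamma$ is torsion-free, the derived group of $\wt\bG$
is simply connected. We identify it with $\bG$ in such a way that
$F=F_0^n$. As $Y\to P^\vee$ is surjective, there are $y_1,\dots,y_r\in Y$
with $\langle\alpha_j,y_i\rangle=\delta_{ij}$, and
\[
Y=Y_0\oplus\Z y_1\oplus\dots\oplus\Z y_r,
\]
where $Y_0$ is the common kernel of the roots. Hence the center of $\wt\bG$
is the torus with cocharacter group $Y_0$.

We write $G$, $\wt G$, $\wt T$ for the groups of $F$-fixed points of $\bG$,
$\wt\bG$, $\wt\bT$, and $Z$, $\wt Z$ for those of the centers of $\bG$,
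$\wt\bG$. Let $U$ be the Sylow $p$-subgroup of $G$ defined by the positive
roots. Its normalizers in $\wt G$ and $G$ are $\wt B=U\rtimes\wt T$ and
$B=\wt B\cap G$. By Lang's theorem,
\begin{equation}\label{quot}
\wt B/B\simeq\wt G/G\simeq\Z\Gamma\otimes\F_q^\times.
\end{equation}
Let $\Lambda$ be the character group of this quotient. It acts on
$\Irr(\wt G)$ and $\Irr(\wt B)$ by multiplication.

The map $F_0$ generates a group $K$ of automorphisms of $\wt G$ of order
$n$. Put $E=K\times\Gamma$. By Steinberg's theorem \cite[2.5.1]{GLS},
$\wt G\rtimes E$ induces all automorphisms of $G$, and the kernel of this
action is $\wt Z$. The group
$D=\wt G/G\wt Z\simeq\wt B/B\wt Z$ has order $|Z|=2$. So the automorphisms
of $G$ stabilizing $U$ are those induced by $\wt B\rtimes E$, and they act
on $\Irr(G)$ and $\Irr(B)$ through $D\times E$.

Finally, let
\[
u=x_{\alpha_1}(1)\cdots x_{\alpha_r}(1)\in U,
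\]
where the simple roots are numbered so that those in one $\Gamma$-orbit are
consecutive. This is a regular unipotent element. Since $r$ is odd in type
$A_r$, the factors in one orbit commute. Therefore $E$ fixes $u$.

\subsection{Deligne--Lusztig characters}\label{DLsec}
Fix an isomorphism $\iota$ from the group of complex roots of unity of
$p'$-order onto $k^\times$. Put $m=|W|$, so that all $F$-stable maximal
tori of $\wt\bG$ split over $\F_{q^m}$. Let $\zeta$ generate
$\F_{q^m}^\times$. Then $\xi=\zeta^{1+q+\dots+q^{m-1}}$ generates
$\F_q^\times$.

Let $\bS={}^g\wt\bT$ be an $F$-stable maximal torus of $\wt\bG$, let
$\theta\in\Irr(\bS^F)$, and let $R_\bS(\theta)$ be the Deligne--Lusztig
character. Write $\Nm(t)=tF(t)\cdots F^{m-1}(t)$, and define
$s\in\Hom(Y,k^\times)$ by
\begin{equation}\label{defs}
s(y)=\iota\theta\bigl(\Nm({}^gy(\zeta))\bigr).
\end{equation}
The orbit $Ws$ does not depend on $g$. It is the usual parameter of the
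geometric conjugacy class of $(\bS,\theta)$ \cite[Section 5]{DL}. Since
$\wt\bG$ has connected center, we have the following classical result; see
\cite[5.7, 6.3, 7.7, 10.7, 10.8]{DL}, and also \cite{GLL} and
\cite[Sections 8.3, 8.4]{Ca}.

\begin{theorem}[Deligne--Lusztig, Green--Lehrer--Lusztig]\label{DL}
Every $\chi\in\Irr(\wt G)$ occurs in some $R_\bS(\theta)$, and the orbit
$Ws$ depends only on $\chi$. The average value of $\chi$ on the regular
unipotent elements is $0$ or $\pm1$. The map $\chi\mapsto Ws$ is a
bijection from the characters with non-zero average onto the $W$-orbits in
$\Hom(Y,k^\times)$ that are stable under $s\mapsto s^q$.
\end{theorem}

We also use three formal properties (see \cite[12.2, 13.22]{DM}). For
$\sigma\in\{F_0\}\cup\Gamma$ and $\lambda\in\Lambda$,
\begin{equation}\label{formal}
R_\bS(\theta)\circ\sigma=R_{\sigma^{-1}(\bS)}(\theta\circ\sigma),
\qquad \lambda R_\bS(\theta)=R_\bS(\lambda\theta),
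\end{equation}
and all constituents of $R_\bS(\theta)$ lie over $\theta|_{\wt Z}$.

\subsection{Labels}
The set $Y_1=Y_0\cup\bigcup_i(y_i+Y_0)$ is $\Gamma$-stable. A \emph{label}
is a function $a:Y_1\to k$ such that $a(0)=1$ and $a(y+z)=a(y)a(z)$ for
$y\in Y_1$ and $z\in Y_0$. Thus a label amounts to a homomorphism
$Y_0\to k^\times$ together with $r$ arbitrary values $a(y_i)\in k$.

Let $\wt M$ be $\wt G$ or $\wt B$. A \emph{labelling} of $\wt M$ is a
bijection $\chi\mapsto a_\chi$ from $\Irr_{p'}(\wt M)$ onto the set of
$\F_q$-valued labels such that
\begin{itemize}
\item[(L1)] $a_{\chi\circ F_0}=a_\chi^p$, and
$a_{\chi\circ\tau}=a_\chi\circ\tau$ for $\tau\in\Gamma$;
\item[(L2)] $a_{\lambda\chi}(y)=\iota\lambda(y(\xi))\,a_\chi(y)$ for
$\lambda\in\Lambda$ and $y\in Y_1$;
\item[(L3)] if $\chi$ lies over $\gamma\in\Irr(\wt Z)$, then
$a_\chi(z)=\iota\gamma(z(\xi))$ for $z\in Y_0$.
\end{itemize}

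\section{Semisimple characters}\label{global}

The first lemma is the classical description of exponential invariants
\cite[VI, \S3.4]{Bo}, which underlies the Steinberg map. We recall the
proof.

\begin{lemma}\label{inv}
For $s\in\Hom(Y,k^\times)$ and $y\in Y_1$, put
\[
a_s(y)=\sum_{x\in Wy}s(x)\in k.
\]
Then $Ws\mapsto a_s$ is a bijection from the $W$-orbits stable under
$s\mapsto s^q$ onto the $\F_q$-valued labels.
\end{lemma}

\begin{proof}
The orbit sums $o_y=\sum_{x\in Wy}e^x$, with $y\in Y$ dominant, form a
basis of the invariant ring $k[Y]^W$ of the group algebra of $Y$. A
dominant $y$ is uniquely of the form $z+\sum n_iy_i$ with $z\in Y_0$ and
$n_i\geq0$. The product $e^z\prod o_{y_i}^{n_i}$ equals $o_y$ plus a linear
combination of the $o_x$ with $x$ dominant and $x<y$ in the dominance
order. There are only finitely many such $x$, so these products also form a
basis. Thus $k[Y]^W$ is the polynomial ring over $k[Y_0]$ in
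$o_{y_1},\dots,o_{y_r}$, and the algebra homomorphisms $f:k[Y]^W\to k$
correspond bijectively to the labels, by $a(y)=f(o_y)$. Since $W$ is
finite, each $f$ extends to $k[Y]$, uniquely up to $W$. Hence
$Ws\mapsto a_s$ is a bijection from all orbits onto all labels. It remains
to note that $a_{s^q}=a_s^q$.
\end{proof}

\begin{proposition}\label{labG}
The group $\wt G$ has a labelling, and $\chi(u)=\pm1$ for every
$\chi\in\Irr_{p'}(\wt G)$.
\end{proposition}

\begin{proof}
Since $p$ is good and $\wt\bG$ has connected center, the regular unipotent
elements of $\wt G$ form one class \cite[5.1.7]{Ca}. So
$\chi(u)\in\{0,\pm1\}$ for all $\chi\in\Irr(\wt G)$. As $u$ is a
$p$-element, $\chi(u)\equiv\chi(1)\pmod p$. Hence $\chi(u)\neq0$ exactly
when $p\nmid\chi(1)$. By Theorem~\ref{DL} and Lemma~\ref{inv}, setting
$a_\chi=a_s$ gives a bijection from $\Irr_{p'}(\wt G)$ onto the
$\F_q$-valued labels.

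Let $\sigma\in\{F_0\}\cup\Gamma$. By \eqref{formal}, and \eqref{defs} with
$\sigma^{-1}(g)$ in place of $g$, the character $\chi\circ\sigma$ has
parameter $y\mapsto s(\sigma\circ y)$. This is $s^p$ for $\sigma=F_0$ and
$s\circ\tau$ for $\sigma=\tau\in\Gamma$, which gives (L1). Next,
$\Nm({}^gy(\zeta))$ is congruent modulo $G$ to $\Nm(y(\zeta))=y(\xi)$. So
multiplying $\chi$ by $\lambda$ multiplies $s$ by the $W$-invariant
function $y\mapsto\iota\lambda(y(\xi))$, which gives (L2). Finally, for
$z\in Y_0$ we have $a_s(z)=s(z)=\iota\theta(z(\xi))$, which is (L3).
\end{proof}

\section{Characters of the Borel subgroup}\label{local}

\begin{proposition}\label{labB}
The group $\wt B$ has a labelling, and $\psi(u)=\pm1$ for every
$\psi\in\Irr_{p'}(\wt B)$.
\end{proposition}

\begin{proof}
Since $p$ is odd and $\bG$ is not of type $G_2$, Chevalley's commutator
formula shows that the simple root coordinates $v\mapsto(v_1,\dots,v_r)$
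identify $U/[U,U]$ with $\F_q^r$. We have
$\wt T=\wt Z\times\prod_iy_i(\F_q^\times)$, where $y_i(c)$ multiplies $v_i$
by $c$ and fixes the other coordinates.

Let $\phi$ be a non-trivial character of $(\F_q,+)$ that factors through
the trace to $\F_p$. The characters $\phi_J(v)=\prod_{j\in J}\phi(v_j)$,
for $J\subseteq\{1,\dots,r\}$, represent the $\wt T$-orbits of linear
characters of $U$. The stabilizer of $\phi_J$ is
$T_J=\wt Z\times\prod_{i\notin J}y_i(\F_q^\times)$. The $p'$-characters of
$\wt B$ are those lying over linear characters of $U$. By Clifford theory
they are, without repetition,
\[
\psi_{J,\theta}=\Ind_{U\rtimes T_J}^{\wt B}(\phi_J\theta),
\qquad J\subseteq\{1,\dots,r\},\quad\theta\in\Irr(T_J).
\]
In particular,
$\psi_{J,\theta}(u)=\bigl(\sum_{c\neq0}\phi(c)\bigr)^{|J|}=(-1)^{|J|}$.

We give $\psi_{J,\theta}$ the label
\[
a(y)=\begin{cases}
0&\text{if $y\in y_j+Y_0$ for some $j\in J$,}\\
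\iota\theta(y(\xi))&\text{otherwise.}
\end{cases}
\]
Every $\F_q$-valued label arises exactly once: its zeros determine $J$, and
its other values determine a unique $\theta$, by the decomposition of
$T_J$. Properties (L1)--(L3) hold because
\[
\psi_{J,\theta}\circ F_0=\psi_{J,\theta^p},\qquad
\psi_{J,\theta}\circ\tau=\psi_{\tau^{-1}(J),\theta\circ\tau},\qquad
\lambda\psi_{J,\theta}=\psi_{J,\lambda\theta},
\]
and $\psi_{J,\theta}$ lies over $\theta|_{\wt Z}$.
\end{proof}

\section{Equivariant bijections}\label{bij}

Matching the characters with equal labels in Propositions~\ref{labG}
and~\ref{labB} gives a bijection
\[
\wt\Omega:\Irr_{p'}(\wt G)\to\Irr_{p'}(\wt B).
\]
It commutes with $E$ and $\Lambda$ by (L1) and (L2). By (L3), corresponding
characters lie over the same character of $\wt Z=\{z(\xi)\mid z\in Y_0\}$.

We now descend to $G$ and $B$. We call a character $\chi$ of a group
containing $u$ \emph{odd at $u$} if $\chi(u)/2$ is not an algebraic
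integer.

\begin{lemma}\label{orb}
Let $(M,\wt M)$ be $(G,\wt G)$ or $(B,\wt B)$.
\begin{itemize}
\item[(a)] The restriction to $M$ of $\wt\chi\in\Irr_{p'}(\wt M)$ is the
sum of the members of a $D$-orbit $\omega$. This defines a bijection from
the $\Lambda$-orbits on $\Irr_{p'}(\wt M)$ onto the $D$-orbits on
$\Irr_{p'}(M)$. The stabilizer of $\wt\chi$ in $\Lambda$ has order
$|\omega|$.
\item[(b)] Some member of $\omega$ is odd at $u$.
\item[(c)] If $\sigma\in E$ stabilizes $\omega$, it fixes each member of
$\omega$.
\end{itemize}
\end{lemma}

\begin{proof}
The central product $M\wt Z$ has index $2$ in $\wt M$. So every irreducible
character of $\wt M$ restricts to $M$ as the sum of a $D$-orbit. Since $p$
is odd, it has $p'$-degree if and only if the members of that orbit do. The
rest of (a) follows by Frobenius reciprocity from
$\Ind_M^{\wt M}\Res_M^{\wt M}\wt\chi=\sum_{\lambda\in\Lambda}\lambda\wt\chi$.

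By Propositions~\ref{labG} and~\ref{labB},
\[
\sum_{\chi\in\omega}\chi(u)=\wt\chi(u)=\pm1,
\]
which proves (b). Suppose that $\sigma$ exchanges two members of $\omega$.
Since $\sigma(u)=u$, they agree on $u$, so their common value is $\pm1/2$.
This is not an algebraic integer, and (c) follows.
\end{proof}

By (a), the map $\wt\Omega$ induces an $E$-equivariant bijection
$\omega\mapsto\omega'$ from the $D$-orbits on $\Irr_{p'}(G)$ onto those on
$\Irr_{p'}(B)$. Moreover $|\omega|=|\omega'|$, and the members of $\omega$
and $\omega'$ lie over the same character of $Z$.

\begin{proposition}\label{Omega}
There is a $(D\times E)$-equivariant bijection
$\Omega:\Irr_{p'}(G)\to\Irr_{p'}(B)$ which maps each $D$-orbit $\omega$
onto $\omega'$, and such that every $(D\times E)$-orbit contains a
character $\chi$ for which $\chi$ and $\Omega(\chi)$ are both odd at $u$.
\end{proposition}

\begin{proof}
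Let $\omega$ run through representatives for the action of $E$ on the
$D$-orbits, and let $H$ be the common stabilizer of $\omega$ and $\omega'$
in $E$. By Lemma~\ref{orb}(b) we can choose $\chi\in\omega$ and
$\psi\in\omega'$ odd at $u$. By Lemma~\ref{orb}(c) they have the same
stabilizer in $D\times E$, namely
\begin{equation}\label{stab}
D\times H\ \text{ if }|\omega|=1,\qquad H\ \text{ if }|\omega|=2.
\end{equation}
So we can put $\Omega(\chi^x)=\psi^x$ for $x\in D\times E$.
\end{proof}

\section{Inductive McKay condition}\label{ind}

\subsection{The condition}
In the definition of ``good'' \cite[Section 10]{IMN} we take
$B=\Nn_G(U)<G$ as the intermediate subgroup. Conditions (1)--(4) there then
ask for a bijection $\Irr_{p'}(G)\to\Irr_{p'}(B)$ that preserves central
characters and commutes with the automorphisms stabilizing $U$. The map
$\Omega$ is such a bijection.

Let $\chi\in\Irr_{p'}(G)$ lie over $\nu\in\Irr(Z)$, and put
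$\psi=\Omega(\chi)$. The remaining conditions (5)--(8) ask for a finite
group $A$, containing $G$ as a normal subgroup, with the following
properties. (All groups are to be taken modulo $\ker\nu$.)
\begin{itemize}
\item[(5)] $Z$ is central in $A$, and $\Nn_A(U)$ induces exactly the
automorphisms of $G$ that stabilize $U$ and $\chi$.
\item[(6)] $C=\Cen_A(G)$ is abelian.
\item[(7)] Some $\gamma\in\Irr(C)$ lying over $\nu$ is $A$-invariant.
\item[(8)] The characters $\chi\cdot\gamma$ and $\psi\cdot\gamma$ of the
central products $GC$ and $BC$ define the same class in
$H^2(A/GC,\mathbb{C}^\times)$, where $A/GC$ is identified with
$\Nn_A(B)/BC$.
\end{itemize}
If $\chi\cdot\gamma$ extends to $A$ and $\psi\cdot\gamma$ extends to
$\Nn_A(B)$, then both classes are trivial \cite[11.7]{Is}, and (8) holds.

\subsection{Extensions of characters}

\begin{lemma}\label{H90}
Let $H\leq E$. If $\chi\in\Irr_{p'}(G)$ is invariant under $D\times H$,
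then $\chi$ has an $H$-invariant extension to $\wt G$.
\end{lemma}

\begin{proof}
By Lemma~\ref{orb}(a), $\chi$ extends to $\wt G$, and $\Lambda$ acts simply
transitively on its extensions. So it suffices to show that
$H^1(H,\Lambda)=0$. By \eqref{quot}, the $E$-module $\Lambda$ is induced
from the $K$-module $\Irr(\F_q^\times)$. The latter is cyclic of order
$q-1$, with $F_0$ acting as the $p$-th power, so it is isomorphic to the
Galois module $\F_q^\times$. By Mackey's formula and Shapiro's lemma,
$H^1(H,\Lambda)$ is a product of copies of $H^1(H\cap K,\F_q^\times)$. This
group vanishes by Hilbert's Theorem 90.
\end{proof}

\begin{lemma}\label{ext}
Let $H\leq E$, and let $M$ be one of $G$, $B$, $\wt G$, $\wt B$. If
$\vartheta\in\Irr(M)$ is $H$-invariant and odd at $u$, then $\vartheta$
extends to $M\rtimes H$.
\end{lemma}

\begin{proof}
If $H$ is cyclic, as it always is when $\Gamma=1$, this is
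\cite[11.22]{Is}. Otherwise
$H=\langle\sigma\rangle\times\langle\tau\rangle$ with $\tau$ of order $2$.
Let $\rho$ be a representation affording $\vartheta$. For
$h\in\{\sigma,\tau\}$, choose a matrix $P_h$ with
$P_h\rho(x)P_h^{-1}=\rho(h(x))$ for all $x\in M$. By Schur's lemma we can
scale it so that $P_h^{|\langle h\rangle|}=1$, and we have
\[
P_\sigma P_\tau P_\sigma^{-1}=cP_\tau
\]
for a scalar $c$. Squaring gives $c^2=1$. Since $H$ fixes $u$, both
matrices preserve every eigenspace of $\rho(u)$. Since $\vartheta$ is odd
at $u$, one of these eigenspaces has odd dimension $d$. Taking determinants
on it gives $c^d=1$. Hence $c=1$, and $P_\sigma$, $P_\tau$ extend $\rho$ to
$M\rtimes H$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
Conditions (5)--(8) pass from $(\chi,\psi)$ to its image under an
automorphism stabilizing $U$: one twists the embedding of $G$ in $A$ by
that automorphism. By Proposition~\ref{Omega}, we may therefore assume that
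$\chi$ and $\psi$ are odd at $u$. Let $H$ be their stabilizer in $E$.

If $\chi$ is not $D$-invariant, put
$(\wh G,\wh B,\wh\chi,\wh\psi)=(G,B,\chi,\psi)$. If $\chi$ is
$D$-invariant, put $(\wh G,\wh B)=(\wt G,\wt B)$, let $\wh\chi$ be an
$H$-invariant extension of $\chi$ as in Lemma~\ref{H90}, and put
$\wh\psi=\wt\Omega(\wh\chi)$. In both cases $\wh\chi$ and $\wh\psi$ are
$H$-invariant extensions of $\chi$ and $\psi$, and they lie over the same
character $\gamma$ of $\wh G\cap\wt Z$.

Let $A=\wh G\rtimes H$. Then $Z$ is central in $A$ and
$\Nn_A(U)=\Nn_A(B)=\wh B\rtimes H$, so (5) follows from \eqref{stab}. The
group $C=\Cen_A(G)=\wh G\cap\wt Z$ is abelian, and $\gamma$ is
$A$-invariant because $\wh\chi$ is. This gives (6) and (7). By
Lemma~\ref{ext}, $\wh\chi$ extends to $A$ and $\wh\psi$ extends to
$\wh B\rtimes H$. These extensions restrict to $\chi\cdot\gamma$ on $GC$
and to $\psi\cdot\gamma$ on $BC$, which gives (8).

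If $\nu$ is trivial, it remains to factor out $Z$. All the characters above
then have $Z$ in their kernel. Since $G$ is the universal cover of $X$, the
natural map $\Aut(G)\to\Aut(X)$ is an isomorphism, and in particular
$\Cen_{A/Z}(X)=C/Z$. So (5)--(8) hold for $A/Z$. Hence $X$ is ``good''
for $p$. \qed

\end{document}
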